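\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\begin{document}

\title{A Short Proof of Denton's Formula for Orthogonal Idempotents in the $0$-Hecke Algebra of the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of T.~Denton's theorem that the powers of the diagram demipotents form a complete set of primitive orthogonal idempotents in $\mathbb{C}H_0(S_N)$. The same argument proves his conjecture that the word $(1,2,\ldots,N-1,\ldots,2,1)$ is universal.
\end{abstract}

\section{Introduction}
\label{sec:in}

The $0$-Hecke algebra $\mathbb{C}H_0(S_N)$ is generated by $N-1$ idempotents $\pi_i$ subject to the braid relations of the symmetric group. Norton \cite{norton} determined its $2^{N-1}$ simple modules and their projective covers, but gave no formula for a corresponding system of orthogonal idempotents.

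Denton \cite{denton} found such a formula. To each labeling $D$ of the Dynkin diagram by signs he attached a \emph{diagram demipotent} $C_D$, a product of elements $\pi_i$ and $1-\pi_i$. His main result \cite[Theorem 4.7]{denton} is that the elements $C_D^N$ are primitive orthogonal idempotents with sum $1$. It rests on the Sibling Rivalry Lemma, which says that $C_DC_E=0$ when $D$ and $E$ differ only in their last sign. The proof of that lemma follows several generations of diagrams and splits into two cases, one of which needs a long expansion that is left to the reader. The theorem is then deduced by means of Jordan decompositions and a basis of the regular representation adapted to them.

Here we prove the theorem by a shorter route. We work with the palindromes
\[
U_D=e_1e_2\cdots e_{N-1}\cdots e_2e_1,
\]
where $e_i$ is $\pi_i$ or $1-\pi_i$ according to the $i$th sign of $D$, and we build them from the center outward. The new ingredient is a strengthening of the relation $xy=0$ which survives when $x$ and $y$ are wrapped in the next letter. Checking this takes two lines, and the check is the same for either sign. The idempotents then come from multiplying the $U_D$ together. Finally, $C_D$ differs from $U_D$ only by factors which these idempotents absorb.

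The elements $U_D$ are also due to Denton. He conjectured that their powers stabilize \cite[Conjecture 6.1]{denton}, and found by computer that for $N\le 9$ they give the same idempotents as the $C_D$. We obtain both statements for all $N$. The analogous result in the algebra of nondecreasing parking functions, a quotient of $\mathbb{C}H_0(S_N)$, is due to Denton, Hivert, Schilling and Thi\'ery \cite{dhst}. General algorithms for constructing orthogonal idempotents in algebras of $\mathcal{J}$-trivial and $\mathcal{R}$-trivial monoids appear in \cite{dhst}, \cite{bbbs} and \cite{nrs}. No result of these papers, or of \cite{denton}, is used in our proof.

Section~\ref{sec:bg} fixes notation. Section~\ref{sec:cand} defines $C_D$ and $U_D$ and compares them. Section~\ref{sec:bra} proves sibling rivalry for the $U_D$ and deduces the main result, Theorem~\ref{thm:main}. Section~\ref{sec:quest} returns to the questions raised in \cite{denton}.

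\begin{remark}[Acknowledgements.]
The plan of branching over signed diagrams, and of deriving the stabilization of powers from the orthogonality of siblings, is taken from \cite{denton}, where the idea of branching is credited to Lascoux. The triangularity argument used for primitivity is standard; see \cite{norton} and \cite{dhst}.
\end{remark}

\section{Background and Notation}
\label{sec:bg}

\begin{definition}
The {\bf $0$-Hecke algebra} $H=\mathbb{C}H_0(S_N)$ is the unital $\mathbb{C}$-algebra with generators $\pi_1,\ldots,\pi_{N-1}$ and relations
\[
\pi_i^2=\pi_i,\qquad \pi_i\pi_{i+1}\pi_i=\pi_{i+1}\pi_i\pi_{i+1},\qquad \pi_i\pi_j=\pi_j\pi_i\quad(|i-j|>1).
\]
\end{definition}

We recall the standard basis of $H$ (see \cite{norton}). For $w\in S_N$, the product $\pi_w$ of the generators along a reduced word for $w$ does not depend on the word chosen. The $\pi_w$ form a basis, and $\pi_i\pi_w$ is either $\pi_w$ or a basis element of greater length.

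\begin{remark}[Signs and Reversal.]
Write $\pi_i^+=\pi_i$ and $\pi_i^-=1-\pi_i$. The $\pi_i^-$ satisfy the same relations as the $\pi_i$, as one sees by expanding. The relations are also unchanged when read backward, so $H$ has an anti-automorphism $x\mapsto x^*$ fixing every $\pi_i^\pm$.
\end{remark}

\begin{remark}[Longest Elements.]
For an interval $[i,j]$ of indices and a sign $s$, let $w_{[i,j]}^s$ be the product of the $\pi_k^s$ along a reduced word for the longest element of $\langle s_i,\ldots,s_j\rangle\subseteq S_N$. For the empty interval this product is $1$. The longest element is an involution, so $w^s_{[i,j]}$ is fixed by $*$. The usual reduced word $(s_j)(s_{j-1}s_j)\cdots(s_is_{i+1}\cdots s_j)$ gives
\begin{equation}
\label{eq:long}
w_{[i,j]}^s=w_{[i+1,j]}^s\;\pi_i^s\pi_{i+1}^s\cdots\pi_j^s .
\end{equation}
\end{remark}

\begin{remark}[Characters.]
By a \emph{character} we mean an algebra homomorphism $H\to\mathbb{C}$. A character sends each $\pi_i$ to $0$ or $1$, and every such assignment respects the relations.

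\emph{Every nonzero idempotent $f\in H$ is sent to $1$ by some character.} Indeed, when the basis $\{\pi_w\}$ is ordered by length, $H$ acts on itself from the left by triangular matrices, so each diagonal entry is a character. The matrix of $f$ is a nonzero idempotent, so it is not nilpotent and has a $1$ on its diagonal.
\end{remark}

\section{Diagram Demipotents}
\label{sec:cand}

A \emph{signed diagram} with $m$ nodes is a string of signs $D=d_1\cdots d_m$, where $0\le m\le N-1$. We write $D_i$ for the prefix $d_1\cdots d_i$, and $Ds$ for $D$ followed by the sign $s$. The diagrams $D+$ and $D-$ are \emph{siblings}. When $D$ is understood, we put $e_i=\pi_i^{d_i}$.

\begin{definition}[Denton]
\label{def:C}
Let $P_1,\ldots,P_r$ be the maximal intervals of nodes on which the sign of $D$ is constant, from left to right, and let $t_1,\ldots,t_r$ be their signs. Put
\[
L_D=w_{P_1}^{t_1}\cdots w_{P_r}^{t_r},\qquad R_D=L_D^*=w_{P_r}^{t_r}\cdots w_{P_1}^{t_1}.
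\]
The \emph{diagram demipotent} of $D$ is $C_D=L_DR_D$, and the \emph{masked palindrome} of $D$ is
\[
U_D=e_1\cdots e_{m-1}\,e_m\,e_{m-1}\cdots e_1 .
\]
For the empty diagram, $C_D=U_D=1$.
\end{definition}

Call a node $i\ge2$ a \emph{repeat} of $D$ if $d_{i-1}=d_i$. The repeats account for the difference between the two elements. For example, $D={+}{+}{-}$ has the single repeat $2$, and
\[
U_D=\pi_1\pi_2\,\pi_3^-\,\pi_2\pi_1,\qquad C_D=\pi_2\pi_1\pi_2\,\pi_3^-\,\pi_2\pi_1\pi_2=\pi_2U_D\pi_2 .
\]

\begin{lemma}
\label{lem:compare}
We have $C_D=U_DV=VU_D$, where $V$ is a (possibly empty) product of letters $e_i$ indexed by repeats of $D$.
\end{lemma}

\begin{proof}
Let $\ell=e_1\cdots e_m$, so that $U_D=\ell\ell^*$. Apply \eqref{eq:long} to each factor $w^s_{[i,j]}$ of $L_D$. The element $w^s_{[i+1,j]}$ involves only repeats, and it commutes with $e_1,\ldots,e_{i-1}$, so it can be moved to the far left. Hence $L_D=W\ell$ and $C_D=WU_DW^*$, where $W$ is a product of letters indexed by repeats.

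If $i$ is a repeat, the relation $e_ie_{i-1}e_i=e_{i-1}e_ie_{i-1}$ gives $e_i\ell=\ell e_{i-1}$. Applying $*$ gives $\ell^*e_i=e_{i-1}\ell^*$. Therefore $e_iU_D=\ell e_{i-1}\ell^*=U_De_i$, and we may take $V=WW^*$.
\end{proof}

\section{Branching}
\label{sec:bra}

Since $\pi_{m+1}^++\pi_{m+1}^-=1$ and $e_m^2=e_m$, the masked palindromes satisfy
\begin{equation}
\label{eq:branch}
U_{D+}+U_{D-}=U_D .
\end{equation}
We will show that the two summands are orthogonal. The following condition is the one that passes through the induction.

\begin{definition}
Let $b$ be an idempotent. A pair $(x,y)$ is a \emph{rival pair at $b$} if
\[
xy=0\qquad\text{and}\qquad bz+zb=z,\quad\text{where } z=xby .
\]
\end{definition}

\begin{lemma}[Wrapping]
\label{lem:wrap}
Let $(x,y)$ be a rival pair at $b$. Then:
\begin{enumerate}
\item $(x,y)$ is also a rival pair at $1-b$.
\item $(bxb)(byb)=0$.
\item If $a$ is an idempotent which commutes with $x$ and $y$ and satisfies $aba=bab$, then $(bxb,byb)$ is a rival pair at $a$.
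\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=xby$.
\begin{enumerate}
\item We have $x(1-b)y=-z$, and $(1-b)z+z(1-b)=2z-z=z$.
\item Multiplying $bz+zb=z$ by $b$ gives $bzb=0$, and $(bxb)(byb)=bzb$.
\item In view of part 2, we need only compute
\begin{gather*}
z':=(bxb)\,a\,(byb)=bx\,(aba)\,yb=ba\,z\,ab,\\
az'+z'a=bab\,z\,ab+ba\,z\,bab=ba\,(bz+zb)\,ab=z'.\qedhere
\end{gather*}
\end{enumerate}
\end{proof}

\begin{lemma}[Sibling Rivalry for Palindromes]
\label{lem:rivalry}
For every $D$ with $m<N-1$ nodes, $U_{D+}U_{D-}=U_{D-}U_{D+}=0$.
\end{lemma}

\begin{proof}
The two products are exchanged by $*$, so we treat the first. The case $m=0$ is clear, so let $m\ge1$. Define
\[
x_{m+1}=\pi_{m+1}^+,\quad y_{m+1}=\pi_{m+1}^-,\qquad x_k=e_kx_{k+1}e_k,\quad y_k=e_ky_{k+1}e_k\quad(1\le k\le m),
\]
so that $x_1=U_{D+}$ and $y_1=U_{D-}$. We show by descending induction on $k=m,\ldots,1$ that $(x_{k+1},y_{k+1})$ is a rival pair at $\pi_k^{\pm}$. By Lemma~\ref{lem:wrap}(1), it is enough each time to check one of the two signs.

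For $k=m$, put $a=\pi_m$ and $b=\pi_{m+1}$. The pair is $(b,1-b)$, whose product is zero. The element $z=ba(1-b)=ba-aba$ satisfies $az=0$ and $za=z$, so this is a rival pair at $a$.

To pass from $k\ge 2$ to $k-1$, apply Lemma~\ref{lem:wrap}(3) with $b=e_k=\pi_k^{d_k}$ and $a=\pi_{k-1}^{d_k}$. These satisfy the braid relation because they carry the same sign. Moreover $a$ commutes with $x_{k+1}$ and $y_{k+1}$, which involve only indices greater than $k$. This completes the induction.

Finally, Lemma~\ref{lem:wrap}(2) with $b=e_1$ gives $x_1y_1=0$.
\end{proof}

For a diagram $D$ with $m$ nodes, set $I_D=U_D^m$, with $I_D=1$ when $m=0$. By \eqref{eq:branch} and Lemma~\ref{lem:rivalry} we have $U_DU_{Ds}=U_{Ds}U_D=U_{Ds}^2$ for either sign $s$. Applying this $m$ times gives
\begin{equation}
\label{eq:step}
I_{Ds}=I_DU_{Ds}=U_{Ds}I_D .
\end{equation}

\begin{proposition}
\label{prop:idem}
If $D$ has $m$ nodes, then $U_D^k=I_D$ for all $k\ge m$. The elements $I_D$, as $D$ runs over the diagrams with $m$ nodes, are orthogonal idempotents with sum $1$.
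\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Assume the statement for $m$ nodes. Then $I_DU_D=I_D$, so by \eqref{eq:step},
\[
I_{Ds}U_{Ds}=I_DU_{Ds}^2=I_DU_DU_{Ds}=I_{Ds}.
\]
Thus the powers of $U_{Ds}$ are constant from the $(m+1)$st on, and $I_{Ds}$ is idempotent. Next, $I_{D+}+I_{D-}=I_DU_D=I_D$, so the sum is still $1$. Lastly,
\[
I_{Ds}I_{Et}=U_{Ds}\,I_DI_E\,U_{Et}=I_D\,U_{Ds}U_{Et}\,I_E .
\]
The middle expression vanishes if $D\ne E$, and the last one vanishes if $D=E$ and $s\ne t$.
\end{proof}

We can now prove Denton's theorem.

\begin{theorem}
\label{thm:main}
For every signed diagram $D$ with $N-1$ nodes and every $k\ge N-1$,
\[
C_D^k=C_{D_1}C_{D_2}\cdots C_{D_{N-1}}=I_D .
\]
In particular, $C_D$ is demipotent (its powers stabilize) and $C_D^N=I_D$. The $2^{N-1}$ elements $I_D$ are primitive orthogonal idempotents of $\mathbb{C}H_0(S_N)$ with sum $1$.
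\end{theorem}

\begin{proof}
First let $D$ have any number $m\ge1$ of nodes, and let $i$ be a repeat of $D$. The three central letters of $U_{D_i}$ are $e_{i-1}e_ie_{i-1}=e_ie_{i-1}e_i$, and $e_i$ commutes with the remaining letters. Hence $U_{D_i}e_i=U_{D_i}$. By \eqref{eq:step} we have $I_D=U_{D_m}\cdots U_{D_{i+1}}U_{D_i}^{\,i}$, so $I_De_i=I_D$. The element $V$ of Lemma~\ref{lem:compare} therefore satisfies $I_DV=I_D$. It follows that, for $k\ge m$,
\[
C_D^k=U_D^kV^k=I_D
\qquad\text{and}\qquad
I_{D_{m-1}}C_D=I_{D_{m-1}}U_DV=I_DV=I_D .
\]
The second identity gives $C_{D_1}\cdots C_{D_m}=I_D$ by induction on $m$.

Now take $m=N-1$. By Proposition~\ref{prop:idem}, only primitivity remains. Every character $\lambda$ satisfies $\lambda(I_D)=\lambda(e_1)\cdots\lambda(e_{N-1})$. So exactly one character $\lambda_D$ is nonzero on $I_D$, namely the one sending every $e_i$ to $1$. In particular $I_D\neq0$. Suppose that $I_D=f+g$ with $f$ and $g$ nonzero orthogonal idempotents. Some character sends $f$ to $1$, and since $f=fI_D$, that character is $\lambda_D$. Likewise $\lambda_D(g)=1$, which contradicts $fg=0$.
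\end{proof}

The automorphism $\pi_i\mapsto\pi_{N-i}$ carries the diagram demipotent of the reversed string $d_{N-1}\cdots d_1$ to $R_DL_D$. It therefore carries the $I_D$ to the second decomposition of the identity given in \cite{denton}.

\section{Further Directions}
\label{sec:quest}

\subsection{The Universal Word}

Denton calls a word containing every index \emph{universal} if, for each $D$, replacing every letter $i$ by $\pi_i^{d_i}$ gives a demipotent element. Proposition~\ref{prop:idem} shows that $(1,2,\ldots,N-1,\ldots,2,1)$ is universal, which is \cite[Conjecture 6.1]{denton}. Theorem~\ref{thm:main} shows that this word yields the same idempotents as the $C_D$.

Two points of comparison with the arXiv version of \cite{denton} should be noted. First, Section 6.1 there states that the $U_D$ lack the sibling rivalry property, whereas Lemma~\ref{lem:rivalry} shows that they have it. Second, the proof of Lemma 4.3 there uses the identity $C_{D++}=\pi_{m+2}C_{D+}\pi_{m+2}$, for $D$ with $m$ nodes. This holds with $U$ in place of $C$, but it fails as written for $D=+$. Indeed, $\pi_3C_{++}\pi_3=\pi_1\pi_2\pi_3\pi_2\pi_1$ has length $5$, while $C_{+++}$ has length $6$. The statement of that lemma is nonetheless correct, since Lemmas~\ref{lem:compare} and~\ref{lem:rivalry} give $C_{D\pm}C_{D\mp}=V\,U_{D\pm}U_{D\mp}\,V'=0$ for suitable $V$ and $V'$.

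\subsection{Coefficients and Other Types}

All of the identities above hold in $\mathbb{Z}H_0(S_N)$, and the proof of primitivity works over any field. Our argument does not explain Denton's observation, for $N\le9$, that the nonzero coefficients of $I_D$ in the basis $\{\pi_w\}$ are $\pm1$. Nor does it determine the least power of $C_D$ that is idempotent. Lemma~\ref{lem:wrap} uses only the relation $aba=bab$, and it would be interesting to find a counterpart for longer braid relations and for diagrams with a branch node.

\end{document}
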